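\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Non-relativistic CFT and Exact Energy Loss\\[2mm] of Semi-classical Open Strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the classical motion of an open string in $Sch_5\times S^5$, with the B field included, for any timelike trajectory of its endpoint and any mass of the dual probe. In the absence of incoming waves the problem reduces to a rational system of first order ordinary differential equations, which has a unique solution for all later times. We integrate exactly the slowing down of a released probe, previously known only in a quasi-static approximation. Its energy and momentum decay as $t^{-1/3}$, and the distance it covers grows as $t^{1/3}$ rather than $t^{1/2}$. For a heavy probe on a circle we find a closed formula for the power, interpolating between the drag law $v^4$ and a radiation law $a^{4/3}$. The known drag at zero temperature is momentum carried by a flux of particle number, and it vanishes when the endpoint supplies none. At finite temperature we separate this contribution from thermal friction for stationary strings.
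\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena} an external charge is the endpoint of an open string, and the energy it loses flows down the string. The same description is available for non-relativistic conformal field theories, whose gravity duals have the Schr\"odinger group as isometry \cite{Son,BM}. In two spatial dimensions the dual is the type IIB background \cite{AG,HRR,MMT,ABM}
\begin{equation}
ds^2=-\frac{\mu^2dt^2}{z^4}+\frac{2\,dt\,d\xi+dx_i^2+dz^2}{z^2}+ds^2_{S^5},
\qquad B=\frac{\mu}{z^2}\,dt\wedge\eta .
\label{sch}
\end{equation}
Here $\eta$ is the one-form dual to the unit Hopf vector $\partial_\chi$ of $S^5$. The momentum along $\xi$ is the particle number, or Galilean mass. We have absorbed the radius $R$ into the tension $T_0=R^2/2\pi\alpha'$.

Energy loss in this geometry was studied by Akhavan, Alishahiha, Davody and Vahedi \cite{AADV}, with the trailing string of \cite{HKKKY,Gubser}. They found that a probe of constant velocity $v$ feels a force $T_0v^3/\mu^2$ even at zero temperature.\footnote{Our $\mu$ is $\mu R^2$ in the notation of \cite{AADV}.} The same law governs fast probes at finite temperature. Inserting it into Newton's equation with a fixed mass, they concluded that the momentum of such a probe decays as $t^{-1/2}$ and its energy as $t^{-1}$.

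Kluso\v{n} \cite{Kluson} later considered uniform motion along $\xi$ and observed that particle number then flows down the string. Both works treat stationary strings and omit the B field.\footnote{For drag in Lifshitz and related geometries see \cite{HPST,Fadafan,Kiritsis}, and for uniformly rotating probes there see \cite{AFF}.} In undeformed AdS much more is known. Mikhailov \cite{Mikhailov} found the string for an arbitrary trajectory, and Chernicoff, Garc\'{\i}a and G\"uijosa \cite{CG,CGG} extended his solution to finite mass. To our knowledge there is no such solution for (\ref{sch}).

In this article we construct it. We start from two known ingredients: Mikhailov's ruled surfaces, and the worldsheet form of the TsT transformation \cite{Frolov,AAF}, which was applied to closed strings in (\ref{sch}) in \cite{GLZ}. The difficulty is that the transformation turns a prescribed trajectory into a nonlinear boundary condition involving the unknown forces. We show that this condition can be solved in closed form. The result is the system (\ref{main}), which is exact in $\mu$, in the mass and in the trajectory.

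This system has several consequences. Uniform motion relaxes to a trailing string, and the steady force agrees with \cite{AADV}. The deceleration law is different, however, because the mass of the probe changes as fast as its velocity. The exact law is (\ref{cubic}) and (\ref{law}). For circular motion we find the power (\ref{power}), which contains the counterpart of the Larmor formula. If the endpoint supplies no particle number, there is no drag in the vacuum, and the response to any force $F(t)$ follows by quadratures.

Section two sets up the map to undeformed strings. The general solution is derived in section three and applied in section four. Section five treats stationary strings at finite temperature, and we conclude in section six.

\section{Supergravity description}

Let $g$ be the metric of $AdS_5\times S^5$, which is (\ref{sch}) at $\mu=0$, or that of the black D3-brane. The metric $G$ and two-form $B$ of its TsT transform are given by
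\begin{equation}
{\cal E}^{-1}=g^{-1}+\Theta,\qquad {\cal E}=G+B,\qquad
\Theta^{\chi\xi}=-\Theta^{\xi\chi}=\mu .
\label{tst}
\end{equation}
For $AdS_5\times S^5$ the series ${\cal E}=g-g\Theta g+g\Theta g\Theta g-\cdots$ stops after these three terms and gives (\ref{sch}). The dilaton and the RR fields do not affect a classical bosonic string.

We recall the map of \cite{Frolov,AAF} in the form we need. Use conformal coordinates $\sigma^\pm=\sigma^0\pm\sigma^1$, with $\sigma^1$ increasing away from the endpoint. The Lagrangian of an embedding $Z^M$ is $2T_0\,{\cal E}_{MN}\partial_+Z^M\partial_-Z^N$. In terms of $p_+={\cal E}^T\partial_+Z$ and $p_-={\cal E}\,\partial_-Z$, the equations of motion and the Virasoro constraints are
\begin{equation}
\partial_+p_{-K}+\partial_-p_{+K}=-p_{+M}\,\partial_Kg^{MN}\,p_{-N},\qquad
g^{MN}p_{\pm M}p_{\pm N}=0 .
\label{eom}
\end{equation}
The constant antisymmetric matrix $\Theta$ has dropped out. For each isometric coordinate $I\in\{t,x^i,\xi,\chi\}$ the one-form
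\begin{equation}
J_I=p_{+I}\,d\sigma^+-p_{-I}\,d\sigma^-
\end{equation}
is closed, and $T_0\int J_I$ is the Noether charge. We can therefore define a second embedding $\tilde Z$ by
\begin{equation}
d\xi=d\tilde\xi+\mu J_\chi,\qquad d\chi=d\tilde\chi-\mu J_\xi ,
\label{map}
\end{equation}
with all other coordinates unchanged. It satisfies $\partial_\pm\tilde Z=g^{-1}p_\pm$. By (\ref{eom}), $Z$ is a string in the deformed background if and only if $\tilde Z$ is a string in $g$. The two have the same currents and the same worldsheet light cones.

A moving string in (\ref{sch}) cannot stay at one point of $S^5$. If it did, we would have $J_\chi=\mu\,dt/z^2$, which is not closed when $t$ and $z$ are independent on the worldsheet. The ans\"atze of \cite{AADV,Kluson} therefore have to be completed by a profile along the Hopf fibre.

We put the endpoint at $z=\ep$, as on a flavour brane, and set $m=T_0/\ep$. Its position in the plane is $X(t)$, and a dot denotes $d/dt$ along its worldline. Its velocity on $S^5$ has a component $\Omega$ along the fibre and an orthogonal part of length $\nu$. We write $J_I=-\Pi_I\,dt$ on this worldline, so that $T_0\Pi_I$ is the rate at which charge is fed into the string. In particular the applied force is $F_i=T_0\Pi_i$. At the endpoint (\ref{map}) becomes
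\begin{equation}
\dot\xi=\dot{\tilde\xi}-\mu\Pi_\chi,\qquad \Omega=\tilde\Omega+\mu\Pi_\xi .
\label{bc}
\end{equation}
If $\xi$ is periodic we work on the covering space.

\section{Semi-classical open string with an arbitrary\\ trajectory}

\subsection{Outgoing strings}

In this section the temperature is zero. Let $n$ be the position of the undeformed string on $S^5$, and let $N$ be the AdS part of $\partial_+\tilde Z$. We call the string \emph{outgoing} at a point if
\begin{equation}
\partial_+n=0,\qquad \nabla_+N\propto N .
\label{out}
\end{equation}
This expresses the absence of waves travelling towards the endpoint.

The property propagates along the incoming rays $\sigma^+={\rm const}$. Indeed, the equations of motion say that $\partial_+n$ and $N$ are parallel along these rays. Thus $\partial_+n$ stays zero, and $N$ is null by the Virasoro constraint. In a space of constant curvature $\nabla_-\nabla_+N=[\nabla_-,\nabla_+]N$ is then a multiple of $N$, so $\nabla_+N$ is parallel modulo $N$. Hence a string with outgoing initial data obeys (\ref{out}) at every point joined to the initial slice by an incoming ray, whatever is done to its endpoint.

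An outgoing string is ruled by null geodesics of AdS, each at a fixed point of $S^5$. We take it to be non-degenerate and transverse to $z=\ep$. Let $\alpha$ run over $(t,x^i,\xi)$, contracted with the flat metric $2\,dt\,d\xi+dx_i^2$. Then
\begin{equation}
\tilde Z^\alpha=x^\alpha(\tau)+z\,u^\alpha(\tau),\qquad n=n(\tau),\qquad u\cdot u=-1,\quad u^t>0 .
\label{ruled}
\end{equation}
Primes denote $d/d\tau$, and we normalize $\tau$ by $u\cdot x'=-1$. The induced metric is
\begin{equation}
h_{zz}=0,\qquad h_{\tau z}=-\frac1{z^2},\qquad h_{\tau\tau}=\frac{(x'+zu')^2}{z^2}+|n'|^2 ,
\end{equation}
and the momentum current is
\begin{equation}
J_\alpha=\frac{u_\alpha}{z^2}\,dz-\left[\frac{x'_\alpha+zu'_\alpha}{z^2}+h_{\tau\tau}u_\alpha\right]d\tau .
\end{equation}
The equation $dJ_\alpha=0$ reads $2x'=z^3u\,\partial_zh_{\tau\tau}$. It forces $x'=u$, and is then satisfied.

The equation on $S^5$ holds for every $n(\tau)$, because $h^{\tau\tau}=0$ and $\sqrt{-h}\,h^{z\tau}=-1$. The $z$ equation follows from the others by reparametrization invariance. So the outgoing strings are Mikhailov's surfaces \cite{Mikhailov}. With $a=u'$ and $A=a\cdot a+|n'|^2$ their currents are
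\begin{equation}
J_\alpha=-d\!\left(\frac{u_\alpha}{z}\right)-A\,u_\alpha\,d\tau,\qquad J_\chi=-\eta(n')\,d\tau .
\label{cur}
\end{equation}

We can now integrate (\ref{map}). The string in the background (\ref{sch}) has $t$ and $x^i$ as in (\ref{ruled}), while
\begin{equation}
\xi=x^\xi+zu^\xi-\mu\int\eta(n')\,d\tau,\qquad
\chi=\tilde\chi(\tau)+\frac{\mu u^t}{z}+\mu\int A\,u^t\,d\tau .
\label{emb}
\end{equation}

It is convenient to trade $u$ for a two-vector $v$ and a number $y>0$,
\begin{equation}
(u^t,u^i,u^\xi)=\frac1y\left(1,\;v^i,\;-\frac{v^2+y^2}{2}\right),\qquad
du\cdot du=\frac{dv^2+dy^2}{y^2}.
\label{vy}
\end{equation}
The metric induced on (\ref{emb}) is $\Lambda h$ for some function $\Lambda$, since the light cones are unchanged. Its $\tau z$ component gives
\begin{equation}
\Lambda=\left(1+\frac{\mu\,\eta(n')}{y}\right)^2+\mu^2\left(\frac{u^t}{z}+a^t\right)^2
+\frac{\mu^2}{y^2}\left(\frac{|v'|^2}{y^2}+|n'|^2-\eta(n')^2\right).
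\label{Lambda}
\end{equation}
The worldsheet is therefore timelike, except possibly at cusps where all three non-negative terms vanish. This does not happen for the steady, released, rotating and number-conserving solutions given below.

Following \cite{Mikhailov,CG}, we assign to the probe the charges carried by the ray $\tau={\rm const}$, $z\geq\ep$. By (\ref{cur}) these are $mu_\alpha$, so the mass, momentum and energy of the probe are
\begin{equation}
M=\frac my,\qquad P=Mv,\qquad E=\frac M2(v^2+y^2)=\frac{P^2}{2M}+\frac{m^2}{2M}.
\label{charges}
\end{equation}
The term $A\,u_\alpha d\tau$ in (\ref{cur}) reaches $z=\infty$ and is the radiation.

\subsection{Equation of motion of the probe}

It remains to find the surface whose endpoint follows a given trajectory in (\ref{sch}). We use the abbreviations
\begin{gather}
W=2\dot\xi+\dot X^2,\qquad c=\frac{\mu^2}{\ep^2},\qquad b=|\dot X-v|^2,\nonumber\\
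\rho=y^2+b,\qquad \delta=\frac{\rho-W}{2},\qquad q=y^2+\ep\dot y .
\label{abbr}
\end{gather}
All of them are invariant under Galilean boosts. The trajectory is timelike when
\begin{equation}
W+\ep^2(\Omega^2+\nu^2)<c .
\label{timelike}
\end{equation}

The undeformed endpoint moves by $d\tilde Z^\alpha=u^\alpha d\tau+\ep\,du^\alpha$. With (\ref{vy}), the $t$, $x^i$ and $\xi$ components of this relation give
\begin{equation}
\dot\tau=\frac qy,\qquad \dot X=v+\frac{\ep\dot v}{y},\qquad 2\dot{\tilde\xi}+\dot X^2=\rho-2q .
\label{kin}
\end{equation}
From (\ref{cur}) the fluxes are $\Pi_\alpha=\dot u_\alpha/\ep+A\dot\tau\,u_\alpha$ and $\Pi_\chi=\tilde\Omega$, where
\[
A\dot\tau^2=\frac{\dot v^2+\dot y^2}{y^2}+\tilde\Omega^2+\nu^2 .
\]
Since $u_\xi=1/y$ and $u_i=v_i/y$, this becomes
\begin{align}
q\,\Pi_\xi&=-\frac{\dot y}{\ep}+\frac{\dot v^2}{y^2}+\tilde\Omega^2+\nu^2
=\frac{\rho-q}{\ep^2}+\tilde\Omega^2+\nu^2,
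\label{flux}\\
F&=\frac{T_0}{\ep^2}(\dot X-v)+T_0\Pi_\xi\,v=M\dot v+T_0\Pi_\xi\,v .
\label{force}
\end{align}

By (\ref{kin}), the boundary conditions (\ref{bc}) read
\begin{equation}
\tilde\Omega=\Omega-\mu\Pi_\xi,\qquad q=\delta-\mu\tilde\Omega=\delta-\mu\Omega+\mu^2\Pi_\xi .
\label{bc2}
\end{equation}
Insert these into (\ref{flux}). The term $\mu^2\Pi_\xi^2$ appears on both sides and cancels, so there is no branch to choose. What remains is linear,
\begin{equation}
(\delta+c+\mu\Omega)\,\Pi_\xi=\frac{\rho-\delta+\mu\Omega}{\ep^2}+\Omega^2+\nu^2 .
\label{Pi}
\end{equation}
Substituting back into (\ref{bc2}) gives $(\delta+c+\mu\Omega)\,q=\delta^2+c\rho+\mu^2\nu^2$. We arrive at
\begin{equation}
\boxed{\;\ep\,\dot v=y\,(\dot X-v),\qquad
\ep\,\dot y=\frac{\delta^2+c\rho+\mu^2\nu^2}{\delta+c+\mu\Omega}-y^2 .\;}
\label{main}
\end{equation}

All the steps can be reversed. Given a solution of (\ref{main}), one obtains $\Pi_\xi$ from (\ref{Pi}), $\tilde\Omega$ from (\ref{bc2}), and $\tau$ from (\ref{kin}). Then $x=\int u\,d\tau$, and $n$ is the curve with fibre velocity $\tilde\Omega$ lying over the same curve of $\mathbb{CP}^2$ as the endpoint. With the integration constants matched at the initial time, the string (\ref{emb}) ends on the prescribed trajectory.

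Let us show that (\ref{main}) never breaks down along a smooth timelike trajectory. By (\ref{timelike}) the denominator obeys
\begin{equation}
\delta+c+\mu\Omega>\frac\rho2+\frac12\left(\ep\Omega+\frac\mu\ep\right)^2>0 .
\end{equation}
The right hand sides are therefore smooth for $y>0$. Moreover $q>0$, so $\tau$ is increasing. On any finite time interval we have three bounds.
\begin{itemize}
\item The first equation makes $|v|$ decrease whenever $|v|>|\dot X|$. So $v$ is bounded.
\item For bounded $v$ we have $q/y^2\to1/2$ uniformly as $y\to\infty$. So $\dot y<0$ at large $y$, and $y$ is bounded above.
\item Since $q>0$, we have $\frac{d}{dt}\frac1y=\frac{y^2-q}{\ep y^2}<\frac1\ep$. So $y$ stays away from zero.
\end{itemize}
The solution thus remains in a compact subset of $y>0$, and we have established the following.

\medskip
\emph{For every smooth timelike trajectory at $z=\ep$ and all initial values of $v$ and $y>0$, there is exactly one outgoing string ending on that trajectory for all later times. It is given by (\ref{ruled}), (\ref{emb}) and (\ref{main}). The force needed to drive it is (\ref{force}), with $\Pi_\xi$ from (\ref{Pi}).}

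\section{Drag force and radiation at zero temperature}

Throughout this section the endpoint is at rest on $S^5$, so $\Omega=\nu=0$. Equations (\ref{main}) and (\ref{Pi}) can then be written as
\begin{equation}
\ep\dot v=y(\dot X-v),\qquad \ep\dot y=b-\frac{\rho^2-W^2}{4(\delta+c)},\qquad
\Pi_\xi=\frac{\rho+W}{2\ep^2(\delta+c)} .
\label{red}
\end{equation}

\subsection{Uniform motion}

Let $\dot X$ and $\dot\xi$ be constant, with $W\neq0$. Then $\ep\dot b=-2yb$, so $b\leq b(0)$. At $y=0$ we have $\ep\dot y=(\delta^2+cb)/(\delta+c)$, which is strictly positive for $0\leq b\leq b(0)$ because $W\neq0$. Hence $y$ is bounded below by a positive constant for all time, and $b$ decays exponentially. As before, $y$ is also bounded above. In the limit $b\to0$ the sign of $\dot y$ is that of $W^2-y^4$. Therefore every outgoing string relaxes to
\begin{equation}
v=\dot X,\qquad y^2=|W|,\qquad \Pi_\xi=\frac{\max(W,0)}{\mu^2},\qquad F=T_0\Pi_\xi\,v .
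\label{steady}
\end{equation}

For $\dot\xi=0$ this gives $|F|=T_0|v|^3/\mu^2$, the force of \cite{AADV}. It survives the inclusion of the B field and is reached from all outgoing initial data. Equation (\ref{steady}) also explains how it can occur in a Galilean invariant vacuum. Holding $\xi$ fixed selects a frame and pumps particle number into the string at the rate $T_0\Pi_\xi$. The whole force is spent on giving these particles the velocity $v$.

\subsection{Released probe}

We now keep $\dot\xi=0$ and set $F=0$. This is the deceleration problem of \cite{AADV}. Put $\beta=\ep^2\Pi_\xi$ and $S=v^2+y^2$. Equation (\ref{force}) gives $\dot X=(1-\beta)v$, and so
\begin{equation}
\delta=\frac{y^2-v^2}{2}+\beta v^2,\qquad \rho-\delta=\frac S2+\beta^2v^2-\beta v^2 .
\end{equation}
In (\ref{Pi}), which now reads $(\delta+c)\beta=\rho-\delta$, the quadratic terms cancel once more. We find
\begin{equation}
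\beta=\frac{S}{S+2c}.
\end{equation}
The endpoint is always timelike, since $W\leq4c^2S/(S+2c)^2\leq c/2$. With $q=\delta+c\beta$ the equations of motion become
\begin{equation}
\ep\dot v=-\beta\,y\,v,\qquad \ep\dot y=\frac\beta2\,(v^2-y^2).
\label{coast}
\end{equation}

The direction of $v$ is constant, so we may treat $v$ as a positive number. For $\zeta=v+iy$ the system (\ref{coast}) is $\ep\dot\zeta=i\beta\zeta^2/2$. Writing $1/\zeta=k-il$, we obtain
\begin{equation}
\dot k=0,\qquad 2\ep\dot l=\beta=\frac{1}{1+2c(k^2+l^2)},\qquad \dot X=2ck\beta=4c\ep k\,\dot l .
\end{equation}
The general solution is therefore
\begin{equation}
(1+2ck^2)\,l+\frac{2c}{3}\,l^3=\frac{t}{2\ep}+{\rm const},\qquad
E=\frac{m}{2l},\qquad P=\frac{mk}{l}.
\label{general}
\end{equation}

Suppose the probe is dragged steadily at speed $v_0$ and released from $X=0$ at $t=0$.\footnote{A sudden release sends a kink along one ray. The variables $v$ and $y$ are continuous, and the currents (\ref{cur}) remain closed across the kink.} By (\ref{steady}) it starts with $y=v_0$, that is $k=l=1/(2v_0)$ and $M_0=m/v_0$. The ratio $s=l/k$ is the unique root $s\geq1$ of
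\begin{equation}
s^3-1+3\left(1+\frac{2\ep^2v_0^2}{\mu^2}\right)(s-1)=\frac{6t}{t_0},\qquad
t_0=\frac{\mu^2M_0}{T_0v_0^2},
\label{cubic}
\end{equation}
and the motion is
\begin{equation}
X=v_0t_0\,(s-1),\qquad \frac{E}{E_0}=\frac{P}{P_0}=\frac1s,\qquad
\frac{v}{v_0}=\frac{2}{1+s^2},\qquad \frac{M}{M_0}=\frac{1+s^2}{2s}.
\label{law}
\end{equation}
At late times $s\simeq(6t/t_0)^{1/3}$. Thus $E$ and $P$ decay as $t^{-1/3}$ and $v$ as $t^{-2/3}$, while $X$ and $M$ grow as $t^{1/3}$. By (\ref{general}) these exponents hold for all initial data with $v\neq0$.

In the same notation, the quasi-static law of \cite{AADV} is $P/P_0=(1+2t/t_0)^{-1/2}$. For $\ep v_0\ll\mu$ both laws begin as $1-t/t_0+\frac32(t/t_0)^2$, but they differ at late times. The difference does not depend on how charges are divided between probe and radiation, since the trajectory itself grows as $t^{1/3}$ instead of $t^{1/2}$. Nor is it removed by making the probe heavy, because in (\ref{coast}) the mass and the velocity evolve on the same time scale for every $\ep$.

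The inverse time behaviour survives only in the kinetic part of the energy,
\begin{equation}
\frac{P^2}{2M}=\frac{P_0^2}{2M_0}\,\frac{2}{s(1+s^2)}\simeq\frac{P_0^2}{2M_0}\,\frac{t_0}{3t}.
\end{equation}
Its coefficient is $2/3$ of the quasi-static one.

\subsection{Circular motion}

Let the endpoint move on a circle at fixed $\xi$. In complex notation for the plane, $\dot X=v_0e^{i\omega t}$, and the acceleration has magnitude $a_0=\omega v_0$. For constant $y$ the first equation in (\ref{red}) is solved by
\begin{equation}
v=\frac{\dot X}{1+i\ep\omega/y},\qquad b=\frac{\ep^2a_0^2}{y^2+\ep^2\omega^2}.
\end{equation}
The second becomes the algebraic condition $4b(\delta+c)=\rho^2-v_0^4$. It has a root, because the left side is larger as $y\to0$ and smaller as $y\to\infty$. Since $v$ is orthogonal to $\dot X-v$, the power supplied is
\begin{equation}
{\cal P}=F\cdot\dot X=T_0\left(\frac{b}{\ep^2}+|v|^2\,\Pi_\xi\right).
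\end{equation}

For a heavy probe, $\ep\to0$, we have $b/\ep^2\to a_0^2/y^2$ and $\Pi_\xi\to(y^2+v_0^2)/2\mu^2$. The result is
\begin{equation}
{\cal P}=\frac{T_0}{4\mu^2}\,(y^2+v_0^2)^2,\qquad y^2\,(y^4-v_0^4)=4\mu^2a_0^2 .
\label{power}
\end{equation}
The cubic for $y^2$ has exactly one positive root. This root is simple, so it continues to small $\ep$. The two limits of (\ref{power}) are
\begin{equation}
{\cal P}\simeq\left\{
\begin{array}{ll}
T_0\,v_0^4/\mu^2 &\qquad{\rm for}\quad \mu a_0\ll v_0^3,\\[2mm]
T_0\,a_0^{4/3}/(2\mu)^{2/3} &\qquad{\rm for}\quad \mu a_0\gg v_0^3 .
\end{array}\right.
\end{equation}
The first is the work done against the force (\ref{steady}). The second replaces the relativistic law ${\cal P}\propto a^2$ of \cite{Mikhailov}, and its exponent is the one required by the scaling $t\sim x^2$. A crossover between drag and radiation was found for the relativistic plasma in \cite{FLRW} and studied in Lifshitz type geometries in \cite{AFF}. Here it is given in closed form.

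As a check, the worldsheet horizon $h_{\tau\tau}=0$ lies at $z_*^{-2}=A=(y^2+v_0^2)/2\mu^2$. Hence (\ref{power}) equals $T_0|G_{tt}(z_*)|$, which is the familiar form of the energy flux of a rigidly rotating string \cite{FLRW}.

\subsection{Endpoint conserving particle number}

If the string ends on a brane extended along $\xi$, and is pulled only in the plane, the boundary condition is $\Pi_\xi=0$ and $\xi(t)$ is free. Then $\tilde\Omega=0$, and (\ref{flux}) gives $q=\rho$, that is $\ep\dot y=b$. The endpoint is timelike because $W=-\rho$. Together with (\ref{force}) we find
\begin{equation}
\dot X=v+\frac{T_0}{m^2}\,F,\qquad M\dot v=F,\qquad \frac{d}{dt}\frac1M=\frac{T_0}{m^4}\,F^2 .
\label{neumann}
\end{equation}
For a given $F(t)$ these are integrated from right to left. When $F=0$ both $v$ and $M$ are constant, so such a probe feels no drag in the vacuum.

The parameter $\mu$ has disappeared from (\ref{neumann}), which is consequently the equation of \cite{CGG} for a null field, written in light-front variables. Its solvability parallels that of the Landau-Lifshitz equation in a plane wave \cite{DiPiazza}.

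\section{Drag force at finite temperature}

The Schr\"odinger black brane \cite{HRR,MMT,ABM} is the transform (\ref{tst}) of
\begin{equation}
g=\frac1{z^2}\left[2\,dt\,d\xi+dx_i^2+\frac{z^4}{z_H^4}(U_\alpha dx^\alpha)^2+\frac{dz^2}{f}\right]+ds^2_{S^5},
\qquad f=1-\frac{z^4}{z_H^4}.
\end{equation}
Here $U$ is the vector (\ref{vy}) with $v=0$ and $y=Y$. The temperature is $Y/\pi z_H$, and the chemical potential per unit mass is $-Y^2/2$.

Consider a stationary undeformed string $\tilde Z^I=V^I\sigma^0+\varphi^I(z)$, with $V=y\,u+\tilde\Omega\,\partial_\chi$. We apply the regularity argument of \cite{HKKKY,Gubser} to all the isometric directions at once. Define
\begin{equation}
\gamma=-U\cdot u=\frac{Y^2+v^2+y^2}{2yY},\qquad
{\cal G}(z)=g(V,V)=-\frac{y^2}{z^2}+\frac{y^2\gamma^2z^2}{z_H^4}+\tilde\Omega^2 .
\end{equation}
Unless $\gamma=1$ and $\tilde\Omega=0$, the increasing function ${\cal G}$ has a single zero $z_*<z_H$. We assume $\ep<z_*$.

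The constant fluxes are $\Pi_I={\cal G}\,g_{IJ}\,\partial_z\varphi_\perp^J/\sqrt{-h}$, where $\partial_z\varphi_\perp$ is the part of $\partial_z\varphi$ orthogonal to $V$. Also $h={\cal G}\,(g_{zz}+|\partial_z\varphi_\perp|^2)$. Eliminating $\partial_z\varphi_\perp$ gives
\begin{equation}
\Pi_IV^I=0,\qquad h=\frac{{\cal G}^2g_{zz}}{D},\qquad D={\cal G}+g^{IJ}\Pi_I\Pi_J .
\end{equation}
A timelike worldsheet needs $D\leq0$. At $z_*$ the flux is orthogonal to the null vector $V$, so $D(z_*)\geq0$, with equality only if $\Pi_I=\kappa\,g_{IJ}(z_*)V^J$. Then $z_*$ is a maximum of $D$, and $\partial_zD(z_*)=(1-\kappa^2)\,\partial_z{\cal G}(z_*)$ must vanish. The sign $\kappa=1$ makes momentum flow into the horizon, and we get
\begin{equation}
\Pi_\alpha=\frac{y}{z_*^2}\left(u_\alpha-\gamma\,\frac{z_*^4}{z_H^4}\,U_\alpha\right),\qquad \Pi_\chi=\tilde\Omega .
\label{hot}
\end{equation}
This choice is also sufficient, since it gives
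\begin{equation}
D=-y^2z^2\left(\frac1{z^2}-\frac1{z_*^2}\right)^2
\left[\frac{\gamma^2}{f}\left(1+\frac{z^2z_*^2}{z_H^4}\right)^2-\gamma^2+1\right],
\end{equation}
which is negative outside the horizon apart from a double zero at $z_*$.

The map (\ref{map}) turns this family into trailing strings of the Schr\"odinger black brane. Their endpoints have $\dot X=v$, $\dot\xi=-(v^2+y^2)/2-\mu\tilde\Omega$ and $\Omega=\tilde\Omega+\mu\Pi_\xi$. By (\ref{hot}) the force splits as
\begin{equation}
F=\frac{T_0\,v}{z_*^2}=T_0\Pi_\xi\,v+T_0\,\frac{\gamma\,y\,z_*^2}{Yz_H^4}\,v .
\label{split}
\end{equation}
The first term is again the momentum of the injected particles. The second is friction against the plasma, and it vanishes as $z_H\to\infty$.

For an endpoint with $\Pi_\xi=\Omega=0$ only the friction is left. In that case $\tilde\Omega=0$ and $z_*^2=z_H^2/\gamma$. The condition $\Pi_\xi=0$ gives $\gamma=y/Y$, or $y^2=Y^2+v^2$, and so
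\begin{equation}
F=\frac{T_0}{z_H^2}\;v\,\sqrt{1+\frac{v^2}{Y^2}} .
\end{equation}
This grows quadratically at high speed. Solved for $v$, it has the same form as the drag term in the probe brane conductivity of \cite{KKP} (see also \cite{AHOW}).

Finally, consider slow probes. Around the static string the fluctuations of $x^i$ decouple at linear order, by rotational symmetry, and (\ref{map}) leaves $t$, $x^i$ and $z$ unchanged. They therefore obey the relativistic equation of \cite{HKKKY}, whose slowest mode for a heavy probe decays in the time $t$ at the rate $T_0/(Mz_H^2)$, with $M=m/Y$. The exponential law found in \cite{AADV} for slow probes is thus unaffected.

\section{Discussions and conclusions}

We have determined all outgoing open strings in $Sch_5\times S^5$ and solved the boundary value problem for an arbitrary timelike endpoint. The state of the probe consists of a velocity and a Galilean mass, and both evolve according to (\ref{main}). The stationary force known from \cite{AADV} is a fixed point of this system.

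The evolution of the mass changes the energy loss qualitatively. A released probe held at fixed $\xi$ gains mass as $t^{1/3}$, and its energy and momentum fall as $t^{-1/3}$. A probe whose endpoint supplies no particle number does not slow down in the vacuum at all. Any statement about drag in a Schr\"odinger background should therefore specify the boundary condition along $\xi$.

The results are classical, and they assume that no waves come in from the interior. At finite temperature we have treated only stationary and linearized motion. The argument that propagates (\ref{out}) relies on constant curvature, so it does not extend to the black brane. We expect (\ref{law}) to describe a fast probe in the plasma as long as the thermal term in ${\cal G}$ is negligible, but we have not derived the crossover to the exponential regime. It would also be interesting to reproduce the $a^{4/3}$ law in the dual dipole gauge theory.

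\begin{thebibliography}{99}

\bibitem{Maldacena} J.~M.~Maldacena, ``The large N limit of superconformal field theories and supergravity,'' arXiv:hep-th/9711200.

\bibitem{Son} D.~T.~Son, ``Toward an AdS/cold atoms correspondence: a geometric realization of the Schr\"odinger symmetry,'' arXiv:0804.3972.

\bibitem{BM} K.~Balasubramanian and J.~McGreevy, ``Gravity duals for non-relativistic CFTs,'' arXiv:0804.4053.

\bibitem{AG} M.~Alishahiha and O.~J.~Ganor, ``Twisted backgrounds, pp-waves and nonlocal field theories,'' arXiv:hep-th/0301080.

\bibitem{HRR} C.~P.~Herzog, M.~Rangamani and S.~F.~Ross, ``Heating up Galilean holography,'' arXiv:0807.1099.

\bibitem{MMT} J.~Maldacena, D.~Martelli and Y.~Tachikawa, ``Comments on string theory backgrounds with non-relativistic conformal symmetry,'' arXiv:0807.1100.

\bibitem{ABM} A.~Adams, K.~Balasubramanian and J.~McGreevy, ``Hot spacetimes for cold atoms,'' arXiv:0807.1111.

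\bibitem{AADV} A.~Akhavan, M.~Alishahiha, A.~Davody and A.~Vahedi, ``Non-relativistic CFT and semi-classical strings,'' arXiv:0811.3067.

\bibitem{HKKKY} C.~P.~Herzog, A.~Karch, P.~Kovtun, C.~Kozcaz and L.~G.~Yaffe, ``Energy loss of a heavy quark moving through ${\cal N}=4$ supersymmetric Yang-Mills plasma,'' arXiv:hep-th/0605158.

\bibitem{Gubser} S.~S.~Gubser, ``Drag force in AdS/CFT,'' arXiv:hep-th/0605182.

\bibitem{Kluson} J.~Kluso\v{n}, ``Open string in non-relativistic background,'' arXiv:0912.4587.

\bibitem{HPST} S.~A.~Hartnoll, J.~Polchinski, E.~Silverstein and D.~Tong, ``Towards strange metallic holography,'' arXiv:0912.1061.

\bibitem{Fadafan} K.~Bitaghsir Fadafan, ``Drag force in asymptotically Lifshitz spacetimes,'' arXiv:0912.4873.

\bibitem{Kiritsis} E.~Kiritsis, ``Lorentz violation, gravity, dissipation and holography,'' arXiv:1207.2325.

\bibitem{AFF} M.~Atashi, K.~Bitaghsir Fadafan and M.~Farahbodnia, ``Holographic energy loss in non-relativistic backgrounds,'' arXiv:1606.09491.

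\bibitem{Mikhailov} A.~Mikhailov, ``Nonlinear waves in AdS/CFT correspondence,'' arXiv:hep-th/0305196.

\bibitem{CG} M.~Chernicoff and A.~G\"uijosa, ``Acceleration, energy loss and screening in strongly-coupled gauge theories,'' arXiv:0803.3070.

\bibitem{CGG} M.~Chernicoff, J.~A.~Garc\'{\i}a and A.~G\"uijosa, ``A tail of a quark in ${\cal N}=4$ SYM,'' arXiv:0906.1592.

\bibitem{Frolov} S.~Frolov, ``Lax pair for strings in Lunin-Maldacena background,'' arXiv:hep-th/0503201.

\bibitem{AAF} L.~F.~Alday, G.~Arutyunov and S.~Frolov, ``Green-Schwarz strings in TsT-transformed backgrounds,'' arXiv:hep-th/0512253.

\bibitem{GLZ} M.~Guica, F.~Levkovich-Maslyuk and K.~Zarembo, ``Integrability in dipole-deformed ${\cal N}=4$ super Yang-Mills,'' arXiv:1706.07957.

\bibitem{FLRW} K.~Bitaghsir Fadafan, H.~Liu, K.~Rajagopal and U.~A.~Wiedemann, ``Stirring strongly coupled plasma,'' arXiv:0809.2869.

\bibitem{DiPiazza} A.~Di Piazza, ``Exact solution of the Landau-Lifshitz equation in a plane wave,'' arXiv:0801.1751.

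\bibitem{KKP} B.~S.~Kim, E.~Kiritsis and C.~Panagopoulos, ``Holographic quantum criticality and strange metal transport,'' arXiv:1012.3464.

\bibitem{AHOW} M.~Ammon, C.~Hoyos, A.~O'Bannon and J.~M.~S.~Wu, ``Holographic flavor transport in Schr\"odinger spacetime,'' arXiv:1003.5913.

\end{thebibliography}

\end{document}
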